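\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{geometry}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cD{{\mathcal D}}
\def\Ad{\operatorname{Ad}}
\def\Cl{\operatorname{Cl}}
\def\diag{\operatorname{diag}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\mod{\operatorname{mod}}
\def\rank{\operatorname{rank}}
\def\tails{\operatorname{tails}}
\def\uCM{\underline{\operatorname{CM}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stable Categories of Smooth Noncommutative Quadrics]
{Stable Categories and Spinor Modules of Smooth Noncommutative Quadric Hypersurfaces}
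\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable category $\uCM^{\ZZ}(A)$ of graded maximal Cohen-Macaulay modules over a smooth noncommutative quadric hypersurface $A$ is equivalent to $\cD^b(\mod k^r)$, where $r$ is the number of spinor modules. In the commutative case, Kn\"orrer's periodicity theorem gives $r=1$ or $2$. We classify the stable categories of smooth noncommutative quadrics in arbitrarily many variables, up to finitely many undecided cases: every $r$ prime to $3$ occurs, every sufficiently large $r$ occurs, and $r=3$ does not occur. We also show that every semisimple algebra is a direct factor of the even Clifford algebra of a smooth quadric, so that spinor modules can have any prescribed ranks. Finally, we show that the exponential lower bound for the size of a matrix factorization of a quadratic form fails in the noncommutative setting. The main tool is a switching theorem for crossed products of noncommutative Clifford algebras.
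\end{abstract}

\maketitle

\section{Introduction}

In this paper, $k$ is an algebraically closed field of characteristic $0$. A smooth quadric in $\PP^{n-1}$ carries one or two spinor bundles, according to the parity of $n$. In algebraic terms, this is the following consequence of Kn\"orrer's periodicity theorem.

\begin{theorem}[\cite{Kn}, \cite{BEH}]
If $A=k[x_1,\dots,x_n]/(x_1^2+\cdots+x_n^2)$, then
\[
\uCM^{\ZZ}(A)\cong\begin{cases}\cD^b(\mod k)&\text{if $n$ is odd,}\\ \cD^b(\mod k^2)&\text{if $n$ is even.}\end{cases}
\]
\end{theorem}

Now let $A=S/(f)$, where $S$ is a quantum polynomial algebra of dimension $n$ and $f\in S_2$ is regular and normal. We call $A$ a \emph{quadric in $n$ variables}. Smith and Van den Bergh \cite{SV} attached to $A$ an algebra $C(A)$ of dimension $2^{n-1}$, which plays the role of the even Clifford algebra. By their work and that of Mori and Ueyama \cite{MU}, $A$ is smooth exactly when $C(A)\cong M_{d_1}(k)\times\cdots\times M_{d_r}(k)$ is semisimple, and then $\uCM^{\ZZ}(A)\cong\cD^b(\mod k^r)$. In this case $A$ has $r$ \emph{spinor modules}, given by linear matrix factorizations of \emph{sizes} $d_1,\dots,d_r$. To classify the stable categories of smooth quadrics is therefore to decide which numbers $r$ occur. Let $\rank f$ denote the least number of products of linear forms whose sum is $f$.

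\begin{theorem}[{\cite[Theorem 5.14]{MU}}]\label{thm.iMU}
If $A=S/(f)$ is a smooth quadric in $n\leq 6$ variables and $\rank f\geq n/2$, then $r=1$ for odd $n$ and $r=2$ for even $n$.
\end{theorem}

Later work has treated particular families. For $f=x_1^2+\cdots+x_n^2$ in a $(\pm1)$-skew polynomial algebra, Higashitani and Ueyama \cite{HU} showed that $r$ and all the sizes are powers of $2$. Oshio and Ueyama \cite{OU} showed that hyperbolic forms in skew polynomial algebras have the same $C(A)$ as in the commutative case. Tensor products and double Ore extensions were studied by He, Ma and Ye \cite{HMY} and by Liu, Shen and Wang \cite{LSW}. Recent results in three and four variables can be found in \cite{CLW} and \cite{MUW}. Here we address the classification problem for all quantum polynomial algebras and all $n$.

The paper proceeds as follows. Section 2 recalls the facts we need about $C(A)$. It also introduces \emph{admissible} algebras, which are the Clifford algebras of central quadrics in quantum polynomial algebras that are finite over their centers. Every admissible algebra is of the form $C(A)$.

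In Section 3, we prove our main tool. Write $\Lambda\rtimes g$ for the crossed product of $\Lambda$ by an involution $g$.

\begin{theorem}[Theorem \ref{thm.switch}]
If $\Lambda$ is admissible and $g_0,\dots,g_m$ are commuting linear involutions of $\Lambda$, then
\[
M_{2^m}\Big((\Lambda\rtimes g_0)\times\prod_{j=1}^m(\Lambda\rtimes g_j)^{\times 2^{j-1}}\Big)
\]
is admissible.
\end{theorem}

Kn\"orrer periodicity changes $C(A)$ by a matrix factor and leaves $r$ unchanged. The theorem above lets us choose the binary digits of $r$ one at a time, at the cost of three variables each.

In Section 4, we obtain the classification.

\begin{theorem}[Theorem \ref{thm.main}]\label{thm.imain}
Let $\mathcal R$ be the set of positive integers $r$ such that $\cD^b(\mod k^r)$ is triangle equivalent to $\uCM^{\ZZ}(A)$ for some smooth quadric $A$. Then the complement of $\mathcal R$ is a finite set of multiples of $3$, and it contains $3$. More precisely, $\mathcal R$ contains every $r$ prime to $3$ and every $r\geq 21132$.
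\end{theorem}

The examples satisfy the usual stronger hypotheses on a noncommutative quadric: $f$ is central, and $S$ is an Auslander-regular, Cohen-Macaulay domain. They need at most $3\log_2r+3$ variables, while any example needs at least $\log_2 r+1$. By adding variables, we can also make $A$ a domain with $\rank f\geq\theta n$, for any prescribed $\theta<1/2$.

If no size is divisible by $3$, then the answer is complete. The classical alternative ``$r=1$ or $2$'' survives as a congruence, and in no other form.

\begin{theorem}[Theorem \ref{thm.mod3}]
If a smooth quadric in $n$ variables has $r$ spinor modules, all of sizes prime to $3$, then $r\equiv 2^{n-1}\pmod 3$. Conversely, every pair $(n,r)$ with $r\equiv2^{n-1}\pmod 3$ and $n\geq3\log_2r+3$ arises in this way.
\end{theorem}

In Section 5, we turn to the spinor modules themselves. On a commutative smooth quadric they all have the same size, a power of $2$.

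\begin{theorem}[Theorem \ref{thm.size}]
Every finite-dimensional semisimple algebra is a direct factor of $C(A)$ for some smooth quadric $A$. For any positive integers $d_1,\dots,d_\ell$, there is a smooth quadric which is a domain and has pairwise non-isomorphic spinor modules of ranks $d_1,\dots,d_\ell$.
\end{theorem}

For instance, there is a quadric in five variables with $C(A)\cong M_3(k)\times k^7$.

The proof of Theorem \ref{thm.iMU} rests on the inequality $d_i\geq\rank f$. In the commutative case one has $d_i\geq2^{\rank f-1}$ by \cite{BEH}, and this stronger bound would extend Theorem \ref{thm.iMU} to every $n$. We show that it fails, even for $(\pm1)$-skew polynomial algebras.

\begin{theorem}[Theorem \ref{thm.rank}]
There are smooth quadrics $S/(f)$ with $\rank f$ arbitrarily large, all of whose spinor modules have size at most $(\rank f)^2$.
\end{theorem}

Two questions are left open. We do not decide every multiple of $3$ below $21132$; the first undecided values are $6$ and $9$. We also do not decide whether Theorem \ref{thm.iMU} holds for $n\geq7$ under the exact hypothesis $\rank f\geq n/2$.

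\section{Preliminaries}

\subsection{Terminology and Notation}

A \emph{quantum polynomial algebra} of dimension $n$ is a noetherian AS-regular algebra $S$ of dimension $n$ with Hilbert series $(1-t)^{-n}$. A quadric $A=S/(f)$ is \emph{smooth} if $\tails A$ has finite global dimension. The algebras $S$ and $A$ are Koszul, and there is a regular normal element $w\in A^!_2$ with $A^!/(w)=S^!$. One puts $C(A)=A^![w^{-1}]_0$.

We use the following results, which go back to \cite{SV} when $f$ is central. The statement about sizes is established in the proof of \cite[Lemma 5.11]{MU}.

\begin{theorem}[{\cite[Lemmas 4.13, 5.2, 5.11 and Theorem 5.5]{MU}}]\label{thm.CA}
Let $A=S/(f)$ be a quadric in $n$ variables.
\begin{enumerate}
\item $\dim_kC(A)=2^{n-1}$, and there is a triangle equivalence $\uCM^{\ZZ}(A)\cong\cD^b(\mod C(A))$.
\item $A$ is smooth if and only if $C(A)$ is semisimple.
\item If $C(A)\cong\prod_{i=1}^rM_{d_i}(k)$, then $A$ has exactly $r$ indecomposable non-free graded maximal Cohen-Macaulay modules up to isomorphism and shift. They are the cokernels of linear matrix factorizations of $f$ of sizes $d_1,\dots,d_r$, and $d_i\geq\rank f$.
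\end{enumerate}
\end{theorem}

The modules in (3), shifted so as to be generated in degree $0$, are the \emph{spinor modules}. A spinor module of size $d$ has Hilbert series $d(1-t)^{1-n}$, while $A$ has Hilbert series $(1+t)(1-t)^{1-n}$. If $A$ is a domain, the module therefore has rank $d/2$.

The simple factors of a semisimple algebra $\Lambda$ are called \emph{blocks}, and their number is denoted by $r(\Lambda)$. An \emph{involution} is an automorphism $g$ with $g^2=\id$; we allow $g=\id$.

\subsection{Noncommutative Clifford Algebras}

Let $S=T(V)/(R)$ be a quantum polynomial algebra, $f\in S_2$ a regular central element, and $A=S/(f)$. Put $U=V^*$, and identify $R^\perp\subset U\otimes U$ with $S_2^*$. Following He and Ye \cite{HY}, we consider the $\ZZ/2$-graded algebra
\[
\Cl(S,f)=T(U)/\big(\rho-\rho(f)\mid\rho\in R^\perp\big).
\]
The relations of $A^!$ are the elements $\rho\in R^\perp$ with $\rho(f)=0$. For $w$ we may take the class of any $\rho\in R^\perp$ with $\rho(f)=1$. This element is regular and central by \cite[Lemma 5.1]{SV}. Hence
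\[
\Cl(S,f)=A^!/(w-1)=A^![w^{-1}]/(w-1).
\]
It follows that each $A^!_i$ embeds in $\Cl(S,f)$, and that $C(A)$ is the even part $\Cl(S,f)_0$.

\begin{definition}
An algebra $\Lambda$, together with a subspace $U\subset\Lambda$, is \emph{admissible with $n$ generators} if $(\Lambda,U)\cong(\Cl(S,f),S_1^*)$, where
\begin{itemize}
\item $S$ is a Koszul algebra with Hilbert series $(1-t)^{-n}$ which is a finite module over its center, and
\item $f\in S_2$ is a nonzero central element.
\end{itemize}
An automorphism of $\Lambda$ is \emph{linear} if it preserves $U$. A grading of $\Lambda$ by a finite abelian group is \emph{linear} if $U$ is a graded subspace.
\end{definition}

Such an algebra $S$ is noetherian and PI. It has global dimension $n$, since $S^!$ has Hilbert series $(1+t)^n$. By \cite[Theorem 1.1]{SZ}, it is an Auslander-regular, Cohen-Macaulay domain, and by \cite[Theorem 6.3]{L} it is AS-regular. Thus $S$ is a quantum polynomial algebra and $f$ is regular. We write $-1$ for the linear automorphism of $\Lambda$ which negates $U$.

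\begin{lemma}\label{lem.aut}
Every linear automorphism of $\Cl(S,f)$ is induced by a unique graded automorphism of $S$ fixing $f$.
\end{lemma}

\begin{proof}
Since $A_2^!$ embeds in $\Cl(S,f)$, the space $R^\perp$ consists of those $\rho\in U\otimes U$ whose image in $\Cl(S,f)$ is a scalar, and this scalar is $\rho(f)$. A linear automorphism therefore preserves $R^\perp$ and the functional $\rho\mapsto\rho(f)$. Its contragredient preserves $R$ and fixes $f$.
\end{proof}

\begin{lemma}\label{lem.comm}
Let $q_1,\dots,q_n\in k[\xi_1,\dots,\xi_n]$ be quadratic forms with no nontrivial common zero, and let $0\neq(c_1,\dots,c_n)\in k^n$. Then $k[\xi_1,\dots,\xi_n]/(q_1-c_1,\dots,q_n-c_n)$ is admissible, with $U=\sum_i k\xi_i$.
\end{lemma}

\begin{proof}
The complete intersection $E=k[\xi_1,\dots,\xi_n]/(q_1,\dots,q_n)$ is Koszul with Hilbert series $(1+t)^n$. Its dual $S=E^!$ is a graded Clifford algebra (see \cite{AL}, \cite{LB}). The space $R^\perp$ is spanned by the commutators and the $q_i$. The elements of $S_2=(R^\perp)^*$ which vanish on the commutators are central, and $S$ is a finite module over the subalgebra they generate. Let $f$ be the one which takes the value $c_i$ on $q_i$.
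\end{proof}

Let $\Lambda$ be graded by a finite abelian group $G$, and let $\sigma:G\times G\to k^\times$ be a normalized $2$-cocycle. The \emph{twist} $\Lambda^\sigma$ is the space $\Lambda$ with the product $a*b=\sigma(g,h)ab$ for $a\in\Lambda_g$ and $b\in\Lambda_h$. For the properties of regular algebras preserved by twisting, see Davies \cite{D}.

\begin{lemma}\label{lem.twist}
Let $(\Lambda,U)$ and $(\Lambda',U')$ be admissible.
\begin{enumerate}
\item For any linear $G$-grading of $\Lambda$ and any $\sigma$, the pair $(\Lambda^\sigma,U)$ is admissible. If $\Lambda$ is semisimple, then so is $\Lambda^\sigma$.
\item The pair $(\Lambda\otimes\Lambda',U\oplus U')$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Lambda=\Cl(S,f)$. A $G$-grading is the same as an action of the dual group $\widehat G$. By Lemma \ref{lem.aut}, $S$ is $G$-graded, $V$ carries the grading dual to that of $U$, and $f$ has trivial $G$-degree. Put $\sigma'(g,h)=\sigma(g^{-1},h^{-1})^{-1}$.

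The algebra $S^{\sigma'}$ has the same Hilbert series as $S$. It is Koszul, because twisting a $G$-graded linear resolution of $k$ gives a linear resolution. Central elements of trivial $G$-degree remain central. By Noether's finiteness theorem, $S$ is a finite module over the algebra of these elements, and hence so is $S^{\sigma'}$.

The relations of $S^{\sigma'}$, and a tensor representing $f$, are obtained from those for $S$ by multiplying $V_g\otimes V_h$ by $\sigma'(g,h)^{-1}$. Dually, $R^\perp$ is changed by multiplying $U_g\otimes U_h$ by $\sigma(g,h)^{-1}$, and the values $\rho(f)$ are unchanged. These are exactly the relations of $\Lambda^\sigma$, so $\Cl(S^{\sigma'},f)\cong\Lambda^\sigma$.

The radical of $\Lambda^\sigma$ is stable under $\widehat G$, so it is graded. It is therefore a nilpotent ideal of $\Lambda$ as well. This proves the last assertion.

(2) Write $\Lambda'=\Cl(S',f')$. Let $S''$ be the tensor product of $S$ and $S'$ in which $S_1$ anticommutes with $S_1'$. It is a twist of $S\otimes S'$, so it is Koszul and finite over its center, as in (1). The element $f+f'$ is central. The mixed relations of $\Cl(S'',f+f')$ say that $U$ commutes with $U'$, so this algebra is $\Lambda\otimes\Lambda'$.
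\end{proof}

The next lemma passes from admissible algebras back to quadrics. The last $2j$ variables are those of Kn\"orrer periodicity (cf.\ \cite{HY}, \cite{MU}).

\begin{lemma}\label{lem.real}
Let $\Lambda$ be admissible with $n_0$ generators, and let $j\geq0$. There is a quadric $A=S/(f)$ in $n_0+1+2j$ variables, with $f$ central and $S$ finite over its center, such that
\[
C(A)\cong M_{2^j}(\Lambda)\quad\text{and}\quad\rank f\geq j.
\]
If $j\geq1$, then $A$ is a domain.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem.comm} and \ref{lem.twist}, we can write $\Lambda\otimes k[z]/(z^2-1)=\Cl(S',f')$. The even part of this algebra is isomorphic to $\Lambda$, via $\xi\mapsto\xi z$ for $\xi\in U$. Put
\[
S=S'[u_1,v_1,\dots,u_j,v_j],\qquad f=f'+u_1v_1+\cdots+u_jv_j .
\]
Then $\Cl(S,f)$ is the $\ZZ/2$-graded tensor product of $\Cl(S',f')$ and a nondegenerate Clifford algebra with generators $\mu_1,\dots,\mu_{2j}$. The even elements $z\mu_i$ generate a copy of $M_{2^j}(k)$ which commutes with $\Cl(S',f')_0$. Comparing dimensions gives $C(A)\cong M_{2^j}(\Lambda)$.

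Modulo $S'_{\geq1}$, the element $f$ becomes the commutative form $\sum u_iv_i$, which is not a sum of fewer than $j$ products. Hence $\rank f\geq j$.

If $j\geq1$, write $A=P[u_j,v_j]/(h+u_jv_j)$, where $P$ is a domain and $h\in P$ is nonzero and central. The substitution $v_j\mapsto-hu_j^{-1}$ embeds $A$ in the domain $P[u_j^{\pm1}]$.
\end{proof}

\section{The Switching Theorem}

In this section, we show that a product of different crossed products of an admissible algebra is admissible, up to a matrix factor.

\subsection{Smash Products}

Suppose that a finite abelian group $G$ acts on $\Lambda$, and that $\Lambda'$ is $G$-graded. The \emph{smash product} $\Lambda\#\Lambda'$ is the space $\Lambda\otimes\Lambda'$, containing $\Lambda$ and $\Lambda'$ as subalgebras, with
\[
ya=g(a)y\qquad(a\in\Lambda,\ y\in\Lambda'_g).
\]

\begin{lemma}\label{lem.smash}
If $\Lambda$ and $\Lambda'$ are admissible, and the action and the grading are linear, then $(\Lambda\#\Lambda',U\oplus U')$ is admissible. If both factors are semisimple, then so is $\Lambda\#\Lambda'$.
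\end{lemma}

\begin{proof}
Grade $\Lambda$ by $\widehat G$ using the eigenspaces of $G$. Then $\Lambda\#\Lambda'$ is the twist of the $\widehat G\times G$-graded algebra $\Lambda\otimes\Lambda'$ by $\sigma((\chi,g),(\chi',g'))=\chi'(g)$. Apply Lemma \ref{lem.twist}.
\end{proof}

For an involution $g$ of $\Lambda$, put
\[
\Lambda\rtimes g=\Lambda\#k[z]/(z^2-1),\qquad za=g(a)z .
\]
If $\Lambda$ is semisimple, let $\varphi(g)$ be the number of blocks stabilized by $g$. A stable block gives two blocks of $\Lambda\rtimes g$, and a pair of interchanged blocks gives one. Hence
\begin{equation}\label{eq.count}
r(\Lambda\rtimes g)=\tfrac12\big(r(\Lambda)+3\varphi(g)\big).
\end{equation}

We also need the algebra
\[
\Sigma=k[x,y]/(xy,\ x^2+y^2-1)\cong k[x]/(x^2-1)\times k[y]/(y^2-1).
\]
It is admissible by Lemma \ref{lem.comm}, and it is graded by $(\ZZ/2)^2$, with the degrees of $x$ and $y$ forming a basis. Given commuting involutions $a,b$ of $\Lambda$, let $x$ act by $a$ and $y$ by $b$. The idempotents $x^2$ and $y^2$ are central in the resulting smash product, so
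\begin{equation}\label{eq.sel}
\Lambda\#_{a,b}\Sigma\cong(\Lambda\rtimes a)\times(\Lambda\rtimes b).
\end{equation}
On the side of quantum polynomial algebras, this is a double Ore extension. The effect of such extensions on Clifford algebras was studied in \cite{LSW}.

The following lemma is the duality theorem for crossed products \cite{CM} in the case of $\ZZ/2$, with the automorphisms made explicit. Put $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

\begin{lemma}\label{lem.dual}
Let $a$ be an involution of $\Lambda$, and let $x$ be the generator adjoined in $\Lambda\rtimes a$. Let $\delta$ be the involution which fixes $\Lambda$ and negates $x$, and let $z$ be the generator adjoined in $(\Lambda\rtimes a)\rtimes\delta$. Then
\[
\lambda\mapsto\diag(\lambda,a(\lambda)),\qquad x\mapsto X,\qquad z\mapsto Z
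\]
defines an isomorphism $(\Lambda\rtimes a)\rtimes\delta\cong\Lambda\otimes M_2(k)$. Under this isomorphism:
\begin{enumerate}
\item the involution which fixes $\Lambda$ and $x$ and negates $z$ becomes $a\otimes\Ad X$;
\item if $c$ is an automorphism of $\Lambda$ commuting with $a$, then its extension fixing $x$ and $z$ becomes $c\otimes\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
The images satisfy the defining relations. The image of the map contains $M_2(k)$, and hence all of $\Lambda\otimes M_2(k)$. Both sides are free of rank $4$ over $\Lambda$, and $1,x,z,xz$ map to a basis, so the map is an isomorphism. The automorphism $a\otimes\Ad X$ fixes $\diag(\lambda,a(\lambda))$ and $X$, and it negates $Z$. This gives (1). Statement (2) is immediate.
\end{proof}

\subsection{Switches}

The next proposition produces a single linear involution which acts like $a$ on one half of an algebra and like $b$ on the other half. Since it is linear, it can be fed into the construction again.

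\begin{proposition}\label{prop.switch}
Let $\Lambda$ be admissible with $n$ generators, and let $a,b$ be commuting linear involutions. There is an admissible algebra
\[
\Lambda'\cong(\Lambda\otimes M_2(k))\times(\Lambda\otimes M_2(k))
\]
with $n+3$ generators which has the following properties.
\begin{enumerate}
\item The involution $\tau=(a\otimes\Ad X,\ b\otimes\Ad X)$ is linear.
\item For every linear involution $c$ of $\Lambda$ commuting with $a$ and $b$, the involution $(c\otimes\id,\ c\otimes\id)$ is linear and commutes with $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta$ be the linear involution of $\Lambda\#_{a,b}\Sigma$ which fixes $\Lambda$ and negates both $x$ and $y$. Put $\Lambda'=(\Lambda\#_{a,b}\Sigma)\rtimes\delta$, with new generator $z$. This algebra is admissible by Lemma \ref{lem.smash}. By \eqref{eq.sel},
\[
\Lambda'\cong\big((\Lambda\rtimes a)\rtimes\delta\big)\times\big((\Lambda\rtimes b)\rtimes\delta\big).
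\]
Let $\tau$ negate $z$ and fix the other generators. Extend $c$ by letting it fix $x,y,z$. These automorphisms are linear, and they commute. Lemma \ref{lem.dual}, applied to each factor, gives the stated formulas.
\end{proof}

\begin{theorem}[Switching theorem]\label{thm.switch}
Let $\Lambda$ be admissible with $n$ generators, and let $g_0,\dots,g_m$ be commuting linear involutions of $\Lambda$, not necessarily distinct. Then
\[
M_{2^m}\Big((\Lambda\rtimes g_0)\times\prod_{j=1}^m(\Lambda\rtimes g_j)^{\times2^{j-1}}\Big)
\]
is admissible with $n+3m+1$ generators.
\end{theorem}

\begin{proof}
For $0\leq i\leq m$, we construct an admissible algebra
\[
\Lambda_i\cong(\Lambda\otimes M_{2^i}(k))^{\times2^i}
\]
with $n+3i$ generators, together with commuting linear involutions $\tau_i,g_{i+1},\dots,g_m$. These involutions stabilize every factor and satisfy the following conditions.
\begin{itemize}
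\item For $j>i$, the involution $g_j$ acts on each factor as $g_j\otimes\id$.
\item On each factor, $\tau_i$ acts as $g_j\otimes\Ad u$ for some index $j\leq i$ and some $u\in M_{2^i}(k)$ with $u^2=1$.
\item The index $0$ occurs for one factor, and each index $j$ with $1\leq j\leq i$ occurs for $2^{j-1}$ factors.
\end{itemize}

Start with $\Lambda_0=\Lambda$ and $\tau_0=g_0$. To obtain $\Lambda_i$ and $\tau_i$, apply Proposition \ref{prop.switch} to $\Lambda_{i-1}$ with $a=\tau_{i-1}$ and $b=g_i$, and extend $g_{i+1},\dots,g_m$ by part (2). The factors in the first half of $\Lambda_i$ keep their indices, with $u$ replaced by $u\otimes X$. The $2^{i-1}$ factors in the second half receive the index $i$, with $u=1\otimes X$. This completes the induction.

The algebra $\Lambda_m\rtimes\tau_m$ is admissible with $n+3m+1$ generators. For each of its factors, the substitution $z\mapsto z\otimes u$ gives an isomorphism
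\[
(\Lambda\otimes M_{2^m}(k))\rtimes(g_j\otimes\Ad u)\cong(\Lambda\rtimes g_j)\otimes M_{2^m}(k).
\]
Hence $\Lambda_m\rtimes\tau_m$ is the algebra in the statement.
\end{proof}

We will apply the theorem through the following observation: every integer $N$ with $0\leq N\leq2^m$ can be written as
\begin{equation}\label{eq.bin}
N=e_0+\sum_{j=1}^m2^{j-1}e_j\qquad\text{with }e_j\in\{0,1\}.
\end{equation}

\begin{example}\label{ex.bin}
Let $\Lambda=k[z]/(z^2-1)$. Then $\Lambda\rtimes\id\cong k^4$ and $\Lambda\rtimes(-1)\cong M_2(k)$. Given $N$ as in \eqref{eq.bin}, take $g_j=\id$ if $e_j=1$, and $g_j=-1$ if $e_j=0$. We find that
\[
M_{2^m}\big(k^{4N}\times M_2(k)^{\times(2^m-N)}\big)
\]
is admissible with $3m+2$ generators. It has $2^m+3N$ blocks.
\end{example}

\section{Stable Categories of Smooth Quadrics}

By Theorem \ref{thm.CA}, the sizes of the spinor modules of a smooth quadric in $n$ variables satisfy
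\begin{equation}\label{eq.sq}
d_1^2+\cdots+d_r^2=2^{n-1}.
\end{equation}
In this section, we show that, with finitely many possible exceptions, this equation is the only restriction on $r$.

\subsection{Sizes Prime to Three}

\begin{theorem}\label{thm.mod3}
\leavevmode
\begin{enumerate}
\item If a smooth quadric in $n$ variables has $r$ spinor modules, all of sizes prime to $3$, then $r\equiv2^{n-1}\pmod3$.
\item If $r\equiv2^{n-1}\pmod3$ and $n\geq3\log_2r+3$, then there is a smooth quadric in $n$ variables with exactly $r$ spinor modules, whose sizes are all powers of $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Reduce \eqref{eq.sq} modulo $3$.

(2) Since $r$ is prime to $3$, there is $m\geq0$ with $2^m\equiv r\pmod3$ and $2^m\leq r<2^{m+2}$. Then $r=2^m+3N$ with $0\leq N<2^m$. Example \ref{ex.bin} gives a semisimple admissible algebra with $r$ blocks and $3m+2$ generators. The number $n-3m-3$ is nonnegative, and it is even because $n-1\equiv m\pmod2$. Apply Lemma \ref{lem.real} with $2j=n-3m-3$, and then Theorem \ref{thm.CA}.
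\end{proof}

\subsection{Multiples of Three}

If $3$ divides $r$, then some size must be divisible by $3$. We produce such sizes by a smash product over $\ZZ/3$.

\begin{lemma}\label{lem.T}
There is a semisimple admissible algebra $T$ with five generators and five blocks, together with a linear automorphism $\vartheta$ of order $3$ which stabilizes two blocks and cyclically permutes the other three.
\end{lemma}

\begin{proof}
Consider
\[
K=k[t,s_1,s_2,s_3]/(s_2s_3-ts_1,\ s_3s_1-ts_2,\ s_1s_2-ts_3,\ t^2+s_1^2+s_2^2+s_3^2-1).
\]
The first three equations define eight lines: the four coordinate axes, and the four lines on which $s_i=\pm t$ and $s_1s_2s_3=t^3$. The form $t^2+\sum s_i^2$ vanishes on none of them. Hence $K$ is admissible by Lemma \ref{lem.comm}. It has dimension $16$ and $16$ distinct points, so it is reduced. Write
\[
K=K_0\times K_1\times K_2\times K_3\times K_+\times K_-,
\]
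where $K_0$ corresponds to the two points on the $t$-axis, $K_i$ to the two points on the $s_i$-axis, and $K_\pm$ to the four points with $t=\pm1/2$.

Grade $K$ by $(\ZZ/2)^2$, giving $t$ degree zero and $s_1,s_2,s_3$ the three nonzero degrees. Let $\mathbf i_1,\mathbf i_2,\mathbf i_3\in M_2(k)$ be quaternion units. The subalgebra $T_0\subset K\otimes M_2(k)$ generated by $t$ and the $s_i\otimes\mathbf i_i$ is a twist of $K$, so it is admissible by Lemma \ref{lem.twist}. Cyclic permutation of the indices $1,2,3$ defines a linear automorphism $\vartheta$ of $T_0$.

The six factors of $K$ are graded. The twist of each of $K_0,\dots,K_3$ is $k^2$. Each $K_\pm$ is the group algebra of $(\ZZ/2)^2$ as a graded algebra, and its twist is $M_2(k)$. Thus
\[
T_0\cong k^2\times(k^2)^{\times3}\times M_2(k)^{\times2}.
\]
The involution $-1$ interchanges the two blocks in each of these five pairs. The automorphism $\vartheta$ permutes the three middle pairs cyclically and stabilizes the other two pairs. Now put $T=T_0\rtimes(-1)$, and extend $\vartheta$ by fixing the new generator.
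\end{proof}

Fix a primitive cube root of unity $\omega$. Grade $T$ by $\ZZ/3$, letting the $\omega^i$-eigenspace of $\vartheta$ have degree $i$. This grading is linear.

\begin{lemma}\label{lem.BT}
Let $\ZZ/3$ act on an algebra $B$. There are matrix algebras $M,M',M''$ such that
\[
B\#T\cong(B\otimes M)\times(B\otimes M')\times\big((B\rtimes\ZZ/3)\otimes M''\big).
\]
If $g$ is an automorphism of $B$ commuting with $\ZZ/3$, then $g\otimes\id$ stabilizes the three factors. It acts as $g$ on $B$, and it acts trivially on $\ZZ/3$, $M$, $M'$ and $M''$.
\end{lemma}

\begin{proof}
Let $\eta$ be the automorphism by which $1\in\ZZ/3$ acts on $B$. On a stable block $\End(W)$ of $T$, the automorphism $\vartheta$ is inner. So the grading of this block comes from a grading $W=W_0\oplus W_1\oplus W_2$. Let $\varepsilon_i$ be the projection onto $W_i$, and define an algebra map
\[
\iota:B\to B\#\End(W),\qquad\iota(b)=\sum_i\eta^i(b)\varepsilon_i .
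\]
For $y\in\Hom(W_i,W_l)$, both $y\,\iota(b)$ and $\iota(b)y$ are equal to $\eta^l(b)y$. Hence $B\#\End(W)=\iota(B)\otimes\End(W)$. Moreover $(g\otimes\id)\circ\iota=\iota\circ g$.

As a graded algebra, the product of the three permuted blocks is $M''\otimes k[\ZZ/3]$, with $M''$ in degree zero. It contributes the last factor.
\end{proof}

\begin{proposition}\label{prop.69}
There is a semisimple admissible algebra $\Lambda$ with $15$ generators, and a linear involution $g$ of $\Lambda$, such that $r(\Lambda)=69$ and $\varphi(g)=17$.
\end{proposition}

\begin{proof}
Let $\ZZ/3$ act on $B=T\otimes T$ by $\eta=\vartheta\otimes\vartheta$, and put $\Lambda=B\#T$. Let $g$ be induced by the flip of $T\otimes T$.

The algebra $B$ has $25$ blocks. Four of them are stable under $\eta$, and the others form seven orbits of length $3$. In $B\rtimes\ZZ/3$, each stable block gives three blocks and each orbit of length $3$ gives one, for a total of $19$. By Lemma \ref{lem.BT},
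\[
r(\Lambda)=2\cdot25+19=69 .
\]

The flip stabilizes five blocks of $B$. We next count the blocks of $B\rtimes\ZZ/3$ which it stabilizes.

Two of the four $\eta$-stable blocks of $B$ are interchanged. Each of the other two has the form $\End(W)\otimes\End(W)$, with $\eta=\Ad(u\otimes u)$ and $u^3=1$. The center of its crossed product is generated by $(u\otimes u)^{-1}\eta$, which the flip fixes. This gives six stable blocks.

Four of the seven orbits involve a $\vartheta$-stable block of $T$, and the flip interchanges these in pairs. The other three are the orbits of the diagonal action on $\ZZ/3\times\ZZ/3$, and the flip stabilizes only the diagonal one. This gives one more stable block.

Hence $\varphi(g)=2\cdot5+6+1=17$.
\end{proof}

\begin{proposition}\label{prop.mult}
For every multiple $r$ of $3$ with $r\geq21132$, there is a semisimple admissible algebra with $r$ blocks and fewer than $3\log_2r$ generators.
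\end{proposition}

\begin{proof}
Take $\Lambda$ and $g$ from Proposition \ref{prop.69}, and put
\[
D=\Lambda\#_{g,\id}\Sigma\cong(\Lambda\rtimes g)\times(\Lambda\rtimes\id).
\]
This algebra has $17$ generators. By \eqref{eq.count}, its two factors have $60$ and $138$ blocks. Let $\alpha$ and $\beta$ be the commuting linear involutions of $D$ which negate $x$ and $y$, respectively, and fix the other generators. Then $\alpha$ acts trivially on the second factor, and $\beta$ acts trivially on the first.

Taking the crossed product of the first factor by $\alpha$ gives $69$ blocks, by Lemma \ref{lem.dual}, while the trivial involution gives $120$. For the second factor, $\beta$ gives $69$ blocks and the trivial involution gives $276$. Therefore
\[
r\big(D\rtimes\alpha^{1-e}\beta^{1-e'}\big)=138+51e+207e'\qquad(e,e'\in\{0,1\}).
\]
Given $0\leq N,N'\leq2^m$, expand both numbers as in \eqref{eq.bin}. Apply Theorem \ref{thm.switch} to $D$ with $g_j=\alpha^{1-e_j}\beta^{1-e'_j}$. We obtain a semisimple admissible algebra with $3m+18$ generators and
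\[
138\cdot2^m+3(17N+69N')
\]
blocks.

Suppose that $m\geq7$. Since $17$ and $69$ are coprime, every integer between $17\cdot68$ and $69\cdot2^m$ is equal to $17N+69N'$ for some $0\leq N\leq68$ and $0\leq N'\leq2^m$. So we obtain every multiple of $3$ in the interval
\[
[\,138\cdot2^m+3468,\ 345\cdot2^m\,].
\]
For $m\geq7$, consecutive intervals overlap, and the first one begins at $21132$. Finally, $r>2^{m+7}$ gives $3m+18<3\log_2r$.
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{thm.main}
Let $r$ be a positive integer.
\begin{enumerate}
\item If $r$ is prime to $3$, or if $r\geq21132$, then there is a smooth quadric $A=S/(f)$ in $n\leq3\log_2r+3$ variables such that $\uCM^{\ZZ}(A)\cong\cD^b(\mod k^r)$. Here $f$ is central, and $S$ is an Auslander-regular, Cohen-Macaulay domain which is finite over its center.
\item For each such $r$, there are also examples in arbitrarily many variables $n$ for which $A$ is a domain and $\rank f\geq\frac12(n-3\log_2r-3)$.
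\item No smooth quadric $A$ satisfies $\uCM^{\ZZ}(A)\cong\cD^b(\mod k^3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the proof of Theorem \ref{thm.mod3} (2) and by Proposition \ref{prop.mult}, there is a semisimple admissible algebra with $r$ blocks and at most $3\log_2r+2$ generators. Lemma \ref{lem.real} and Theorem \ref{thm.CA} give (1) for $j=0$ and (2) for $j\geq1$.

The category $\cD^b(\mod k^r)$ has $r$ indecomposable objects up to isomorphism and shift. So a quadric as in (3) would have three spinor modules, and \eqref{eq.sq} would express a power of $2$ as a sum of three positive squares. If such a sum is divisible by $4$, then all three squares are even, and we may divide by $4$. We eventually express $1$ or $2$ as a sum of three positive squares, which is impossible.
\end{proof}

\begin{remark}
We have not tried to optimize the bound $21132$, and many smaller multiples of $3$ occur. For example, let
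\[
B=\big(k[z]/(z^2-1)\big)^{\otimes3}\rtimes(-1),
\]
with $\ZZ/3$ permuting the tensor factors. Then $B$ has one stable block and one orbit of three blocks, so $r(B\#T)=2\cdot4+4=12$ by Lemma \ref{lem.BT}. We do not know whether $r=6$ or $r=9$ occurs.
\end{remark}

\section{Spinor Modules}

\subsection{Prescribed Sizes}

\begin{lemma}\label{lem.d}
For every $d\geq1$, there is a semisimple admissible algebra $\Lambda_d$ having two distinct blocks isomorphic to $k$ and $M_d(k)$, respectively.
\end{lemma}

\begin{proof}
For $d=1$, take $k[z]/(z^2-1)$. For $d=2$, take
\[
k[z]/(z^2-1)\,\#_{-1,\id}\,\Sigma\cong M_2(k)\times k^4 .
\]
Since we may form tensor products, it remains to treat odd $d\geq3$.

Choose $s\geq2$ with $2^s\equiv1\pmod d$, and put
\[
K=k[t,\,x_i\mid i\in\ZZ/s]\big/\big(t^2-1,\ x_i^2-tx_{i+1}\mid i\in\ZZ/s\big).
\]
This algebra is admissible by Lemma \ref{lem.comm}. If $\xi=tx_0$, then $\xi^{2^i}=tx_i$, and
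\[
K\cong k[t]/(t^2-1)\otimes k[\xi]/(\xi^{2^s}-\xi).
\]
In particular, $K$ is semisimple.

Grade $K$ by $\ZZ/d$, with $\deg t=0$ and $\deg x_i=2^i$. Let $1\in\ZZ/d$ act on the component of degree $l$ by $\zeta^l$, where $\zeta$ is a primitive $d$-th root of unity. Then $\Lambda_d=K\#K$ is semisimple and admissible by Lemma \ref{lem.smash}.

The equations $t=1,\ \xi=0$ and $t=1,\ \xi^d=1$ define two distinct graded direct factors of $K$, namely $k$ and $k[\xi]/(\xi^d-1)$. Hence $\Lambda_d$ has the direct factors $k$ and
\[
k\langle\xi,\xi'\rangle/(\xi^d-1,\ \xi'^d-1,\ \xi'\xi-\zeta\xi\xi')\cong M_d(k).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm.size}
Let $d_1,\dots,d_\ell$ be positive integers.
\begin{enumerate}
\item There is a smooth quadric $A$ such that $\prod_{i=1}^\ell M_{d_i}(k)$ is a direct factor of $C(A)$.
\item There is a smooth quadric which is a domain and has pairwise non-isomorphic spinor modules of ranks $d_1,\dots,d_\ell$.
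\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Lambda=\Lambda_{d_1}\otimes\cdots\otimes\Lambda_{d_\ell}$. For each $i$, choose the block $M_{d_i}(k)$ in the $i$-th factor and the block $k$ in every other factor. This gives $\ell$ distinct blocks of $\Lambda$, of the required sizes. Lemma \ref{lem.real} with $j=0$ proves (1). With $j=1$, it gives a domain having spinor modules of sizes $2d_i$, and hence of ranks $d_i$.
\end{proof}

\begin{example}
Grade the admissible algebra
\[
K=k[t,x_0,x_1,y_0,y_1]/(t^2-1,\ x_0^2-tx_1,\ x_1^2-tx_0,\ y_0^2-ty_1,\ y_1^2-ty_0)
\]
by $(\ZZ/3)^2$, with $\deg t=0$, $\deg x_i=(2^i,0)$ and $\deg y_i=(0,2^i)$. Twist it by $\sigma((a,b),(c,d))=\omega^{bc}$. By Lemma \ref{lem.twist}, we have $K^\sigma=\Cl(S,f)$ for a quadric $A=S/(f)$ in five variables. The even part is generated by $\xi=tx_0$ and $\xi'=ty_0$, so
\[
C(A)\cong k\langle\xi,\xi'\rangle/(\xi^4-\xi,\ \xi'^4-\xi',\ \xi'\xi-\omega\xi\xi')\cong k^7\times M_3(k).
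\]
Thus $f$ has an indecomposable linear matrix factorization of size $3$. By \eqref{eq.sq}, a size which is not a power of $2$ cannot occur for a smooth quadric in fewer than five variables.
\end{example}

\subsection{Rank}

Suppose that the spinor modules of a smooth quadric satisfy $d_i\geq2^{\rank f-1}$, as they do in the commutative case, and that $\rank f\geq n/2$. Then \eqref{eq.sq} forces $r=1$ for odd $n$ and $r=2$ for even $n$. We now show that no such exponential bound holds in general.

The sizes below are governed by the rank of a matrix over $\mathbb F_2$, as in \cite{HU}, whereas $\rank f$ is governed by ranks over $k$. We separate the two by the polynomial method of Frankl and Wilson \cite{FW}, in the form used by Alon \cite{Al}.

\begin{definition}
For $e\geq1$, let $S_e$ be the algebra with generators $x_I$, indexed by the subsets $I\subset\{1,\dots,8e\}$ with $|I|=2e+1$, and with relations
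\[
x_Ix_J=(-1)^{|I\cap J|}x_Jx_I\qquad(I\neq J).
\]
Put $f_e=\sum_Ix_I^2$ and $A_e=S_e/(f_e)$.
\end{definition}

The algebra $S_e$ is a $(\pm1)$-skew polynomial algebra, and $f_e$ is central.

\begin{lemma}\label{lem.upper}
The quadric $A_e$ is smooth, and all of its spinor modules have size at most $2^{4e}$.
\end{lemma}

\begin{proof}
The algebra $\Cl(S_e,f_e)$ has generators $\xi_I$ and relations
\[
\xi_I^2=1,\qquad\xi_I\xi_J=-(-1)^{|I\cap J|}\xi_J\xi_I\quad(I\neq J).
\]
So its even part $C(A_e)$ is a twisted group algebra of a finite abelian group. In particular, it is semisimple. Any two of its simple modules differ by a character of the group, so they all have the same dimension.

Let $\gamma_1,\dots,\gamma_{8e}\in M_{2^{4e}}(k)$ be pairwise anticommuting matrices with $\gamma_i^2=1$. Let $\gamma_I$ be the product of the $\gamma_i$ with $i\in I$, rescaled so that $\gamma_I^2=1$. Then
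\[
\gamma_I\gamma_J=(-1)^{|I||J|-|I\cap J|}\gamma_J\gamma_I .
\]
Since $|I|$ and $|J|$ are odd, $\xi_I\mapsto\gamma_I$ defines a representation of dimension $2^{4e}$. Its restriction to $C(A_e)$ contains a simple module, which proves the bound.
\end{proof}

\begin{lemma}\label{lem.lower}
We have
\[
\rank f_e\ \geq\ \binom{8e}{2e+1}\Big/\Big(2\sum_{i=0}^e\binom{8e}{i}\Big).
\]
\end{lemma}

\begin{proof}
Write $f_e=\sum_{\nu=1}^\rho u_\nu v_\nu$, where $u_\nu=\sum_Iu_{\nu I}x_I$ and $v_\nu=\sum_Jv_{\nu J}x_J$. The matrix $b=(b_{IJ})$ with $b_{IJ}=\sum_\nu u_{\nu I}v_{\nu J}$ has rank at most $\rho$. Comparing coefficients gives $b_{II}=1$, and $b_{IJ}+b_{JI}=0$ whenever $|I\cap J|$ is even. Thus $Q=b+b^{\mathsf T}$ has rank at most $2\rho$, has nonzero diagonal entries, and vanishes where $|I\cap J|$ is even.

Define a second matrix $P$ by
\[
P_{IJ}=\prod_{l=1}^e\big(|I\cap J|-(2l-1)\big).
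\]
Its diagonal entries are nonzero, and it vanishes where $I\neq J$ and $|I\cap J|$ is odd. Each row of $P$ is given by a multilinear polynomial of degree at most $e$ in the indicator vector of $J$. Hence $P$ has rank at most $\sum_{i\leq e}\binom{8e}{i}$.

The entrywise product of $Q$ and $P$ is an invertible diagonal matrix of size $\binom{8e}{2e+1}$. Its rank is at most the product of the ranks of $Q$ and $P$, and the inequality follows.
\end{proof}

\begin{theorem}\label{thm.rank}
For all sufficiently large $e$, we have $\rank f_e\geq2^{2e}$, and every spinor module of the smooth quadric $A_e$ has size $d$ satisfying
\[
\rank f_e\ \leq\ d\ \leq\ (\rank f_e)^2 .
\]
\end{theorem}

\begin{proof}
Let $H(p)=-p\log_2p-(1-p)\log_2(1-p)$. By Lemma \ref{lem.lower} and Stirling's formula,
\[
\log_2\rank f_e\ \geq\ 8e\big(H(1/4)-H(1/8)\big)-o(e).
\]
Since $8(H(1/4)-H(1/8))=2.14\ldots>2$, we have $\rank f_e\geq2^{2e}$ for large $e$. The upper bound on $d$ now follows from Lemma \ref{lem.upper}, and the lower bound is Theorem \ref{thm.CA} (3).
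\end{proof}

\begin{thebibliography}{MUW}

\bibitem[Al]{Al} N. Alon, The Shannon capacity of a union, Combinatorica 18 (1998), 301--310.

\bibitem[AL]{AL} M. Aubry and J.-M. Lemaire, Zero divisors in enveloping algebras of graded Lie algebras, J. Pure Appl. Algebra 38 (1985), 159--166.

\bibitem[BEH]{BEH} R.-O. Buchweitz, D. Eisenbud and J. Herzog, Cohen-Macaulay modules on quadrics, Lecture Notes in Math. 1273, Springer, 1987, 58--116.

\bibitem[CLW]{CLW} X. Chen, H. Li and Q. Wu, Tilting and cluster tilting for noncommutative isolated quadric hypersurface singularities, arXiv:2611.41164.

\bibitem[CM]{CM} M. Cohen and S. Montgomery, Group-graded rings, smash products, and group actions, Trans. Amer. Math. Soc. 282 (1984), 237--258.

\bibitem[D]{D} A. Davies, Cocycle twists of algebras, arXiv:1504.06299.

\bibitem[FW]{FW} P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, Combinatorica 1 (1981), 357--368.

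\bibitem[HMY]{HMY} J.-W. He, X.-C. Ma and Y. Ye, Generalized Kn\"orrer's periodicity theorem, arXiv:2107.06438.

\bibitem[HY]{HY} J.-W. He and Y. Ye, Clifford deformations of Koszul Frobenius algebras and noncommutative quadrics, arXiv:1905.04699.

\bibitem[HU]{HU} A. Higashitani and K. Ueyama, Combinatorial study of stable categories of graded Cohen-Macaulay modules over skew quadric hypersurfaces, arXiv:1910.10612.

\bibitem[Kn]{Kn} H. Kn\"orrer, Cohen-Macaulay modules on hypersurface singularities I, Invent. Math. 88 (1987), 153--164.

\bibitem[LB]{LB} L. Le Bruyn, Central singularities of quantum spaces, J. Algebra 177 (1995), 142--153.

\bibitem[L]{L} T. Levasseur, Some properties of non-commutative regular graded rings, Glasgow Math. J. 34 (1992), 277--300.

\bibitem[LSW]{LSW} Y. Liu, Y. Shen and X. Wang, Skew Kn\"orrer's periodicity theorem, arXiv:2406.03024.

\bibitem[MU]{MU} I. Mori and K. Ueyama, Noncommutative Kn\"orrer's periodicity theorem and noncommutative quadric hypersurfaces, Algebra Number Theory 16 (2022), 467--504; arXiv:1905.12266.

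\bibitem[MUW]{MUW} I. Mori, K. Ueyama and W. Wu, Irreducible noncommutative quadrics, arXiv:2606.24606.

\bibitem[OU]{OU} T. Oshio and K. Ueyama, A note on even Clifford algebras of skew quadric hypersurfaces, arXiv:2604.07127.

\bibitem[SV]{SV} S. P. Smith and M. Van den Bergh, Noncommutative quadric surfaces, J. Noncommut. Geom. 7 (2013), 817--856.

\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, Homological properties of (graded) noetherian PI rings, J. Algebra 168 (1994), 988--1026.

\end{thebibliography}

\end{document}
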